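\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sA}{\mathcal A}
\newcommand{\sB}{\mathcal B}
\newcommand{\sD}{\mathcal D}
\newcommand{\sF}{\mathcal F}
\newcommand{\sK}{\mathcal K}
\newcommand{\sL}{\mathcal L}
\newcommand{\sP}{\mathcal P}
\newcommand{\sV}{\mathcal V}
\newcommand{\sW}{\mathcal W}
\newcommand{\fC}{\mathfrak C}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Nb}{\overline{\mathbb N}}
\newcommand{\inn}[1]{\langle #1\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A local global principle for systems of operators]{A local global principle for systems of operators in Hilbert $C^*$--modules}
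\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By results of Pierrot and of Kaad and Lesch, the regularity of an operator in a Hilbert $C^*$--module can be read off from its Hilbert space localizations.

We extend this principle to countable systems of operators or closed submodules subject to arbitrary conditions, and we determine exactly when it holds. A condition passes from pure states to all states if and only if it is stable under direct integrals. A Hilbert space construction yields adjointable operators if and only if it is continuous under graph convergence. Neither the algebra nor the module has to be separable.

As an application we settle a problem of Meyer. For a countably generated $*$--algebra with a $C^*$--hull, the Local--Global Principle and its strong form are both equivalent to a Trotter--Kato property. Without countable generation the first does not imply the second.
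\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A closed submodule of a Hilbert $C^*$--module $E$ over a $C^*$--algebra $\sA$ need not be complemented. For this reason the useful unbounded operators in $E$ are the \emph{regular} ones: closed operators $T$ such that $T$ and $T^*$ are densely defined and the graph of $T$ is complemented \cite[Chap.~9]{Lan}.

Each state $\omega$ of $\sA$ turns $E$ into a Hilbert space $E^\omega$, and a closed, densely defined symmetric operator $T$ into a closed symmetric operator $T^\omega$. Kaad and Lesch \cite[Theorem 4.2]{KL} showed that $T$ is selfadjoint and regular precisely when all $T^\omega$ are selfadjoint. Pierrot \cite[Th\'eor\`eme 1.18]{Pie} had proved earlier that pure states suffice, see also \cite{KLc}. Meyer \cite{Mey} formulated both statements for integrable representations of $*$--algebras. He calls the version for all states the Local--Global Principle and the version for pure states the Strong Local--Global Principle. He derives the strong form from Pierrot's results when integrability is defined by conditions of certain special types. He also shows that both forms can fail, and he leaves open whether they can differ \cite[\S5]{Mey}.

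In this paper we determine which principles of this kind are true. A \emph{system} in $E$ is a family $G=(G_i)_{i\in I}$ of closed submodules $G_i\subset E^{n_i}$, for example the graphs of some operators. No adjoints and no common domain are required. A \emph{local condition} $\fC$ is any class of systems in Hilbert spaces that is stable under unitary equivalence, direct sums and direct summands. A \emph{function} $f$ on $\fC$ assigns to each member a bounded operator, compatibly with unitary equivalence and direct sums. In the theorem of Pierrot and Kaad--Lesch, $\fC$ consists of the selfadjoint operators and $f$ is the resolvent. Continuity of $f$ refers to graph convergence of sequences in separable Hilbert spaces (Definition \ref{d:class}).

\begin{theorem}[Local--Global Principle for systems]\label{i:main}
Let $I$ be countable, and let $f$ be a function on a local condition $\fC$. The following are equivalent:
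\begin{enumerate}
\item $\fC$ is stable under direct integrals and $f$ is continuous.
\item Let $G$ be a system in any Hilbert module $E$ over any $C^*$--algebra, with $G^\omega\in\fC$ for all \emph{pure} states $\omega$. Then $G^\pi\in\fC$ for all representations $\pi$, and there is an adjointable operator $F$ on $E$ with $F^\pi=f(G^\pi)$ for all $\pi$.
\end{enumerate}
\end{theorem}

The main tool is a disintegration theorem, Theorem \ref{t:dis}, which needs no separability of $\sA$ or $E$. It shows that the step from pure states to all states does not depend on any special feature of selfadjointness.

Theorem \ref{i:main} gives more than \cite{KL,Pie} already for one operator. For instance, a closed, densely defined $\sA$--linear operator whose localizations at pure states are normal is regular, although nothing is assumed about its adjoint (Theorem \ref{t:normal}). For $*$--algebras we obtain the following answer to Meyer's problem. The terminology is recalled in Section \ref{s:hull}.

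\begin{theorem}\label{i:hull}
For a class of integrable representations of a unital $*$--algebra $R$ which has a weak $C^*$--hull, each of the following properties implies the next:
\begin{enumerate}
\item the Trotter--Kato property;
\item the Strong Local--Global Principle;
\item the Local--Global Principle.
\end{enumerate}
If $R$ is countably generated, then \textup{(2)}, \textup{(3)} and the sequential form of \textup{(1)} are equivalent. For $R=\ell^\infty$ there are commutative $C^*$--hulls showing that neither implication can be reversed in general.
\end{theorem}

Several ideas used here have earlier sources. Recognizing elements of a $C^*$--algebra as continuous operator fields on its representations goes back to Takesaki \cite{Tak} and Bichteler \cite{Bic}, and for unbounded generators to Woronowicz \cite{Wor}. The convexity argument in Section \ref{s:LGP} is a variant of the one in \cite[Sec.~3]{KL}. The work of Combes, Pedersen and Brown (see \cite{Bro}) shows that Borel expressions in semicontinuous elements of a bidual are determined by their atomic parts. Theorem \ref{t:dis} is in this spirit, but it needs no description of $\fC$ by such expressions. For commutative hulls, Meyer \cite[\S8]{Mey} relates the two principles to the topology of the character space, and Theorem \ref{t:count} should be viewed as a noncommutative counterpart of his analysis.

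The paper is organized as follows. Section \ref{s:sys} introduces systems and their localizations. Section \ref{s:dis} contains the disintegration theorem. In Section \ref{s:LGP} we prove Theorem \ref{i:main} and give two applications. Section \ref{s:hull} contains the positive assertions of Theorem \ref{i:hull}, and Section \ref{s:ex} the counterexamples. In Section \ref{s:test} we return to a single symmetric operator and find, for each countably generated module, exactly which representations have to be tested.

\section{Systems and their localizations}\label{s:sys}

\subsection{Notations and conventions}
Inner products are linear in the second variable. We write $\sL(E)$ and $\sK(E)$ for the adjointable and the compact operators on $E$. Representations of $C^*$--algebras are nondegenerate; $*$--homomorphisms need not be. The set $Q(\sA)$ of positive functionals of norm at most one is convex and weak$^*$ compact. Its extreme points are $0$ and the pure states. Its real continuous affine functions have the form $\varphi\mapsto\varphi(a)+t$ with $a=a^*$ and $t$ real \cite[Sec.~3.10]{Ped}. We put $\Nb=\N\cup\{\infty\}$.

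\subsection{Localizations}
For a representation $(\pi,H_\pi)$ of $\sA$ let $E^\pi$ be the interior tensor product $E\otimes_\sA H_\pi$. For $F\in\sL(E)$ put $F^\pi=F\otimes1$. For a closed submodule $L\subset E$ let $L^\pi$ be the closed span of the vectors $x\otimes\eta$ with $x\in L$.

If $(\pi_\varphi,H_\varphi,\xi_\varphi)$ is the GNS triple of $\varphi\in Q(\sA)$, we use the superscript $\varphi$ and put $\iota_\varphi x=x\otimes\xi_\varphi$. Then $\inn{\iota_\varphi x,\iota_\varphi y}=\varphi(\inn{x,y})$, and $\iota_\varphi(L)$ is dense in $L^\varphi$. We will use the following separation theorem.

\begin{theorem}[{Pierrot \cite[Prop.~1.16]{Pie}, in the form proved in \cite{KLc}}]\label{t:sep}
If $L\subset E$ is a closed submodule and $x\in E\setminus L$, then $\iota_\omega x\notin L^\omega$ for some pure state $\omega$. Hence closed submodules with the same localizations at all pure states are equal.
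\end{theorem}

\subsection{Systems and local conditions}
Fix a set $I$ and positive integers $n_i$, $i\in I$. The localization of a system $G=(G_i)$ in $E$ is the system $G^\pi=(G_i^\pi)$ in $E^\pi$. Localization respects direct sums of representations.

For a system $G$ in a Hilbert space $H$, let $p_i\in M_{n_i}(\sL(H))$ be the projection onto $G_i$. A closed subspace $H_0$ \emph{reduces} $G$ if it is invariant under all entries of all $p_i$. The system $G|H_0=(G_i\cap H_0^{n_i})$ is then a \emph{direct summand} of $G$. A net of systems $G^{(\lambda)}$ in $H$ \emph{converges} to $G$ if
\begin{equation}\label{eq:conv}
\dist(\xi,G_i^{(\lambda)})\longrightarrow0\qquad\text{for all } i\in I,\ \xi\in G_i .
\end{equation}
This condition is one--sided. For graphs of operators it holds as soon as the operators converge pointwise on a core of the limit.

\begin{dfn}\label{d:class}
1. A \emph{local condition} is a nonempty class $\fC$ of systems in Hilbert spaces that is stable under unitary equivalence, arbitrary direct sums and direct summands.

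2. $\fC$ is \emph{stable under direct integrals} if $\int^\oplus G(z)\,d\mu(z)\in\fC$ for every measurable field of systems $G(z)\in\fC$ in separable Hilbert spaces over a standard probability space.

3. A \emph{function} on $\fC$ assigns to each $G\in\fC$ a bounded operator $f(G)$ on the underlying space, such that $f(UG)=Uf(G)U^*$ for unitaries $U$ and $f(\bigoplus G^{(j)})=\bigoplus f(G^{(j)})$.

4. $f$ is \emph{continuous} if $f(G^{(k)})\to f(G)$ and $f(G^{(k)})^*\to f(G)^*$ strongly whenever a sequence $G^{(k)}\in\fC$ in a separable Hilbert space converges to $G\in\fC$.
\end{dfn}

Taking direct sums shows that every function is uniformly bounded.

\begin{lemma}\label{l:span}
Let $G$ be a system in $H$. If the reducing subspaces $H_0$ with $G|H_0\in\fC$ span a dense subspace of $H$, then $G\in\fC$.
\end{lemma}
\begin{proof}
Let $P$ be the projection onto the sum of a maximal orthogonal family of nonzero such subspaces. If $P\ne1$, then $(1-P)P_0\neq0$ for the projection $P_0$ onto some $H_0$ as in the statement. The partial isometry in the polar decomposition of $(1-P)P_0$ commutes with the entries of the $p_i$. So its range carries a summand equivalent to a summand of $G|H_0$. This contradicts maximality.
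\end{proof}

By a \emph{continuous family} we mean systems $G(z)$ in a fixed separable Hilbert space $H$, indexed by a compact metrizable space $Z$, whose projections $p_i(z)$ are strongly continuous in $z$. The submodules $G_i=p_i\,C(Z,H)^{n_i}$ then form a system in the $C(Z)$--module $C(Z,H)$. Its localization at $z$ is $G(z)$, and its localization at a probability measure $\mu$ is $\int^\oplus G(z)\,d\mu(z)$.

\begin{lemma}\label{l:lusin}
If $I$ is countable, it suffices to check stability under direct integrals for continuous families.
\end{lemma}
\begin{proof}
After splitting the base according to the dimension of the fibres, the field of Hilbert spaces is constant. Then $z\mapsto(p_i(z))_i$ is a measurable map into a separable metrizable space. By Lusin's Theorem, the base is up to a null set a countable disjoint union of compact sets on each of which this map is continuous. The integral is the direct sum of the integrals over these sets.
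\end{proof}

\subsection{Saturated subspaces}
Let $G$ be a system in $E$ and let $X\subset E$ be a closed linear subspace. For $x\in E^{n_i}$ and $\varphi\in Q(\sA)$ put
\[
d_i^X(x,\varphi)=\inf\bigl\{\varphi(\inn{x-g,x-g}) : g\in G_i\cap X^{n_i}\bigr\},\qquad d_i=d_i^E .
\]
Then $d_i\le d_i^X$, and $d_i(x,\varphi)=\dist(\iota_\varphi x,G_i^\varphi)^2$. We call $X$ \emph{$\varphi$--saturated} if $d_i(x,\varphi)=d_i^X(x,\varphi)$ for all $i$ and all $x\in X^{n_i}$. It is enough to check this for a dense set of $x$. Let $X^\varphi$ be the closure of $\iota_\varphi(X)$.

\begin{lemma}\label{l:sat}
\textup{1.} The function $d_i(x,\cdot)$ is upper semicontinuous and affine on $Q(\sA)$.

\textup{2.} If $X$ is $\varphi$--saturated, then $X^\varphi$ reduces $G^\varphi$, and $G^\varphi|X^\varphi$ consists of the closures of the spaces $\iota_\varphi(G_i\cap X^{n_i})$.

\textup{3.} If $I$ is countable, every countable subset of $E$ lies in a separable $\varphi$--saturated subspace.
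\end{lemma}
\begin{proof}
1. An infimum of continuous functions is upper semicontinuous. If a vector $\eta\in H_\pi$ induces the functional $\varphi$, then $\dist(x\otimes\eta,G_i^\pi)^2=d_i(x,\varphi)$, because the distance can be computed in the cyclic summand generated by $\eta$. Apply this to $\eta=\sqrt t\,\xi_{\varphi_1}\oplus\sqrt{1-t}\,\xi_{\varphi_2}$.

2. Let $N_i\subset G_i^\varphi$ be the closure of $\iota_\varphi(G_i\cap X^{n_i})$. A vector in $(X^\varphi)^{n_i}$ has the same distance from $N_i$ as from $G_i^\varphi$. Its projection onto $G_i^\varphi$ therefore lies in $N_i\subset(X^\varphi)^{n_i}$.

3. Pass to the $\mathbb Q(i)$--linear span. For each $i$ and each $n_i$--tuple $x$ from it, adjoin the coordinates of a minimizing sequence for $d_i(x,\varphi)$. Repeat countably often and take the closure.
\end{proof}

\section{A disintegration theorem for Hilbert $C^*$--modules}\label{s:dis}

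\begin{theorem}\label{t:dis}
Let $I$ be countable. For a local condition $\fC$ the following are equivalent:
\begin{enumerate}
\item $\fC$ is stable under direct integrals.
\item If $G$ is a system in a Hilbert module over any $C^*$--algebra $\sA$, and $G^\omega\in\fC$ for all pure states $\omega$, then $G^\pi\in\fC$ for all representations $\pi$.
\item Statement \textup{(2)} holds for commutative $\sA$.
\end{enumerate}
\end{theorem}

\subsection{Two obstacles}\label{ss:pp}
Some hypothesis on $\fC$ is needed. The graphs of selfadjoint operators with an orthonormal basis of eigenvectors form a local condition. Multiplication by the coordinate in $C[0,1]$ satisfies it at every pure state, but not at the Lebesgue state.

Secondly, for nonseparable $\sA$ a maximal representing measure need not be concentrated on the pure states. One can restrict to a separable subalgebra and extend its pure states to $\sA$. But the localization of the restricted system need not be a direct summand of the localization at the extended state. We will use saturation to select the right extensions.

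\subsection{Proof of Theorem \ref{t:dis}}
The implication $(2)\Rightarrow(3)$ is trivial, and $(3)\Rightarrow(1)$ follows from Lemma \ref{l:lusin}. Assume (1), and let $G$ be a system in $E$ as in (2). Every representation is a sum of cyclic ones. By Lemma \ref{l:span} it is therefore enough to show the following: for each state $\omega$ and each $x_0\in E$, the vector $\iota_\omega x_0$ lies in a reducing subspace on which $G^\omega$ belongs to $\fC$.

We recall two standard facts.

First, let $\nu$ be a Radon probability measure on a compact space. Every nonempty family of nonnegative continuous functions has a countable subfamily with the same infimum $\nu$--almost everywhere. Indeed, the finite minima form a decreasing net, and Radon measures commute with the infima of such nets.

Second, by the theorems of Choquet--Bishop--de Leeuw and Mokobodzki \cite[\S I.4]{Alf}, $\omega$ is the barycenter of a Radon probability measure $\nu$ on $Q(\sA)$ with this property: every real continuous function agrees $\nu$--almost everywhere with the infimum of its continuous affine majorants. Fix such a measure $\nu$.

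\subsubsection*{Step 1: A separable piece}
There are a countable $*$--subalgebra $A_1\subset\sA$ over $\mathbb Q(i)$ and a countable $\mathbb Q(i)$--subspace $E_1\subset E$ such that $x_0\in E_1$, $E_1A_1\subset E_1$, $\inn{E_1,E_1}\subset A_1$, and the following hold.
\begin{enumerate}
\item[(a)] For each selfadjoint $a\in A_1$ there are selfadjoint $a_k\in A_1$ and real $t_k$, $k\in\N$, such that $\varphi(a)^2\le\varphi(a_k)+t_k$ on $Q(\sA)$ and
\[
\varphi(a)^2=\inf_k\,(\varphi(a_k)+t_k)\quad\text{for $\nu$--almost all }\varphi .
\]
\item[(b)] For each $i$ and each $x\in E_1^{n_i}$ there are $g_k\in G_i\cap E_1^{n_i}$ such that
\[
d_i(x,\varphi)=\inf_k\varphi(\inn{x-g_k,x-g_k})
\]
for $\varphi=\omega$ and for $\nu$--almost all $\varphi$.
\end{enumerate}
Indeed, by the two facts, each instance of (a) or (b) is met by adjoining countably many elements. We iterate countably often.

Let $\sA_0$ and $X$ be the closures of $A_1$ and $E_1$. Then $X$ is a separable Hilbert $\sA_0$--module, and $\widetilde G=(G_i\cap X^{n_i})$ is a system in $X$. Let $r:Q(\sA)\to Q(\sA_0)$ be the restriction map. It is continuous, affine and surjective. If $X$ is $\varphi$--saturated, Lemma \ref{l:sat} gives a unitary equivalence
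\begin{equation}\label{eq:summand}
G^\varphi|X^\varphi\cong\widetilde G^{\,r(\varphi)} .
\end{equation}
By inner regularity there is a $\sigma$--compact set $N\subset Q(\sA)$ with $\nu(N)=1$ on which all the identities in (a) and (b) hold. In particular $X$ is $\varphi$--saturated for every $\varphi\in N\cup\{\omega\}$.

\subsubsection*{Step 2: For $\varphi\in N$ the point $r(\varphi)$ is extreme in $Q(\sA_0)$}
Let $r(\varphi)=\frac12(\chi_1+\chi_2)$ and let $a\in A_1$ be selfadjoint. Since $r$ is surjective, the inequalities in (a) hold at $\chi_1$ and $\chi_2$. Averaging them gives
\[
\tfrac12\bigl(\chi_1(a)^2+\chi_2(a)^2\bigr)\le\inf_k\,(\varphi(a_k)+t_k)=\tfrac14\bigl(\chi_1(a)+\chi_2(a)\bigr)^2 .
\]
Hence $\chi_1(a)=\chi_2(a)$, and so $\chi_1=\chi_2$.

\subsubsection*{Step 3: For $\varphi\in N$ we have $\widetilde G^{\,r(\varphi)}\in\fC$}
By Step 2, $Y=r^{-1}(r(\varphi))$ is a closed face of $Q(\sA)$. For $x\in X^{n_i}$ the function $d_i^X(x,\cdot)$ is constant on $Y$. It dominates the upper semicontinuous affine function $d_i(x,\cdot)$. The subset of $Y$ where the two functions agree is therefore a closed face. Intersecting over all $i$ and $x$, we see that
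\[
\{\chi\in Y: X\text{ is $\chi$--saturated}\}
\]
is a closed face of $Q(\sA)$. It contains $\varphi$, so by the Krein--Milman Theorem it contains an extreme point $\chi$ of $Q(\sA)$. As $\chi$ is a pure state or zero, $G^\chi\in\fC$. Now apply \eqref{eq:summand} to $\chi$.

\subsubsection*{Step 4: Integration}
The image measure $\mu=r_*\nu$ on the compact metrizable space $Q(\sA_0)$ has barycenter $r(\omega)$. It is carried by the $\sigma$--compact set $Z=r(N)$. Consider the representation $\pi=\int_Z^\oplus\pi_\chi\,d\mu(\chi)$ of $\sA_0$.

The sections $\chi\mapsto\iota_\chi x$ make the localizations $X^\chi$ of the $\sA_0$--module $X$ a measurable field. The map $x\otimes\eta\mapsto(x\otimes\eta_\chi)_\chi$ is isometric. For a closed submodule $L\subset X^n$ it carries $L^\pi$ onto $\int^\oplus L^\chi\,d\mu$, since the latter space is the closed span of the sections $u(\chi)\iota_\chi g$ with $u\in L^\infty(\mu)$ and $g\in L$. Therefore, by Step 3 and (1),
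\[
\widetilde G^{\,\pi}\cong\int_Z^\oplus\widetilde G^{\,\chi}\,d\mu(\chi)\in\fC .
\]
The vector $(\xi_\chi)_\chi$ induces $r(\omega)$, so $\widetilde G^{\,r(\omega)}$ is a summand of $\widetilde G^{\,\pi}$. By \eqref{eq:summand}, $G^\omega|X^\omega\in\fC$. Since $\iota_\omega x_0\in X^\omega$, the proof is complete. \qed

\section{The Local--Global Principle}\label{s:LGP}

Theorem \ref{i:main} follows by combining Theorem \ref{t:dis} with the next result.

\begin{theorem}\label{t:glob}
Let $I$ be countable. For a function $f$ on a local condition $\fC$ the following are equivalent:
\begin{enumerate}
\item $f$ is continuous.
\item If $G$ is a system in a Hilbert module $E$ over any $C^*$--algebra $\sA$, and $G^\omega\in\fC$ for all states $\omega$, then there is $F\in\sL(E)$ with $F^\pi=f(G^\pi)$ for all representations $\pi$.
\item Statement \textup{(2)} holds for $\sA=C(\Nb)$.
\end{enumerate}
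\end{theorem}

\begin{proof}
The implication $(2)\Rightarrow(3)$ is trivial.

\subsubsection*{$(3)\Rightarrow(1)$}
Let $G^{(k)}\to G^{(\infty)}$ be members of $\fC$ in a Hilbert space $H$. In $E=C(\Nb,H)$ consider the system
\[
G_i=\{x\in E^{n_i}: x(k)\in G_i^{(k)}\text{ for all }k\in\Nb\}.
\]
Its localization at $k$ is $G^{(k)}$; for $k=\infty$ this uses \eqref{eq:conv}. Every representation of $C(\Nb)$ is a direct sum of evaluations, so (3) applies. Evaluating $F$ and $F^*$ on constant sections gives the required convergence.

\subsubsection*{$(1)\Rightarrow(2)$}
Fix $x\in E$. For $z\in E$ and $\varphi\in Q(\sA)$ put
\[
\delta_z(\varphi)=\|f(G^\varphi)\iota_\varphi x-\iota_\varphi z\|^2 .
\]
This is convex in $z$. It is affine in $\varphi$, by the argument for part 1 of Lemma \ref{l:sat}.

We claim that $\delta_z$ is continuous. Suppose instead that $\varphi$ lies in the closure of $\{\chi:|\delta_z(\chi)-\delta_z(\varphi)|\ge\varepsilon\}$ for some $\varepsilon>0$. Choose a separable $\varphi$--saturated subspace $X$ containing $x$ and $z$. The set just considered contains a sequence $(\varphi_k)$ with
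\begin{equation}\label{eq:gram}
\varphi_k(\inn{u,v})\to\varphi(\inn{u,v}),\qquad u,v\in X .
\end{equation}
If $X^\varphi=0$, then $\delta_z(\varphi_k)\to0=\delta_z(\varphi)$ because $f$ is bounded, a contradiction. So let $X^\varphi\neq0$. Let $H_k$ be the smallest reducing subspace for $G^{\varphi_k}$ containing $\iota_{\varphi_k}(X)$. It is separable, and nonzero for large $k$. With $(e_j)$ the standard basis of $\ell^2$, there are unitaries $U_k:H_k\otimes\ell^2\to X^\varphi\otimes\ell^2$ such that
\begin{equation}\label{eq:unit}
U_k(\iota_{\varphi_k}u\otimes e_j)\to\iota_\varphi u\otimes e_j,\qquad u\in X,\ j\in\N .
\end{equation}

To see this, consider first $m$ pairs $(u,j)$. The corresponding vectors define linear maps $B_k$ and $B$ on $\C^m$, and $|B_k|\to|B|$ by \eqref{eq:gram}. Write $B_k=V_k|B_k|$ and $B=V|B|$ with isometries $V_k,V$, and choose unitaries with $U_kV_k=V$. Then $U_kB_k\to B$. Now let $u$ run through a countable dense subset of $X$, and let $m$ grow slowly with $k$.

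By \eqref{eq:unit} and part 2 of Lemma \ref{l:sat}, the systems $U_k\bigl((G^{\varphi_k}|H_k)\otimes\ell^2\bigr)$ converge to $(G^\varphi|X^\varphi)\otimes\ell^2$. All these systems belong to $\fC$. The continuity of $f$ and \eqref{eq:unit} give
\[
U_k\bigl((f(G^{\varphi_k})\iota_{\varphi_k}x-\iota_{\varphi_k}z)\otimes e_1\bigr)\to(f(G^\varphi)\iota_\varphi x-\iota_\varphi z)\otimes e_1 .
\]
Thus $\delta_z(\varphi_k)\to\delta_z(\varphi)$. This contradiction proves the claim.

Let $\varepsilon>0$. Each $\iota_\varphi$ has dense range, so by compactness there are $z_1,\dots,z_m$ with $\min_j\delta_{z_j}<\varepsilon$ on $Q(\sA)$. The image of $Q(\sA)$ under $(\delta_{z_1},\dots,\delta_{z_m})$ is compact, convex and disjoint from $[\varepsilon,\infty)^m$. Separating these two sets, we find $t_j\ge0$ with $\sum t_j=1$ and $\sum t_j\delta_{z_j}<\varepsilon$ on $Q(\sA)$. By convexity, $z=\sum t_jz_j$ satisfies $\delta_z<\varepsilon$ on $Q(\sA)$.

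Since $\|y\|=\sup_\varphi\|\iota_\varphi y\|$ for $y\in E$, these vectors $z$ converge as $\varepsilon\to0$. Their limit $Fx$ satisfies $\iota_\varphi Fx=f(G^\varphi)\iota_\varphi x$ for all $\varphi$. The function $G\mapsto f(G)^*$ yields a map $F'$ in the same way. Testing with states gives $\inn{Fx,y}=\inn{x,F'y}$, so $F\in\sL(E)$. The identity $F^\pi=f(G^\pi)$ holds for cyclic $\pi$, hence for all $\pi$.
\end{proof}

\begin{remark}
To recover the theorem of Pierrot and Kaad--Lesch, let $\fC$ consist of the pairs formed by the graphs of $T$ and $T^*$, where $T$ is closed and densely defined in a Hilbert space. This class is stable under direct integrals. The second graph is a rotated copy of the orthogonal complement of the first. So convergence in $\fC$ forces strong convergence of $p_1$, and the entries of $p_1$ are continuous functions. Now let $T$ be a closed operator in $E$ with $T$ and $T^*$ densely defined, and suppose $(T^*)^\omega=(T^\omega)^*$ for all pure states. Theorem \ref{i:main} gives a projection in $\sL(E^2)$, whose range is the graph of $T$ by Theorem \ref{t:sep}. Thus $T$ is regular.
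\end{remark}

\subsection{Application: Regularity without hypotheses on the adjoint}
Let $T$ be a closed, densely defined $\sA$--linear operator in $E$. We say that $T^\omega$ \emph{exists} if the localization of the graph of $T$ is the graph of an operator $T^\omega$. This is automatic if $T^*$ is densely defined, but we do not assume that.

\begin{theorem}\label{t:normal}
Let $h:[0,\infty)\to[0,\infty)$ be continuous and operator monotone. Suppose that for every pure state $\omega$ the operator $T^\omega$ exists and
\[
T^\omega(T^\omega)^*=h\bigl((T^\omega)^*T^\omega\bigr).
\]
Then $T$ is regular, and $(1+TT^*)^{-1}=(1+h(T^*T))^{-1}$.
\end{theorem}

The choice $h(t)=t$ covers normal, and in particular selfadjoint, localizations. The choice $h(t)=qt+1$ with $q>0$ gives the $q$--oscillator relation.

\begin{proof}
Let $\fC$ consist of the graphs of closed, densely defined Hilbert space operators $S$ with $SS^*=h(S^*S)$. The graph projection $p$ of $S$ has $p_{11}=(1+S^*S)^{-1}$ and $1-p_{22}=(1+SS^*)^{-1}$. So $\fC$ is described by the conditions that $p_{11}$ and $1-p_{22}$ are injective and that $1-p_{22}=\kappa(p_{11})$, where $\kappa\in C[0,1]$ is given by $\kappa(s)=(1+h(s^{-1}-1))^{-1}$ for $s>0$. Hence $\fC$ is a local condition that is stable under direct integrals.

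We show that the entries of $p$ are continuous. Let $S_k\to S$ in $\fC$, with graph projections $p^{(k)}$ and $p$. For $s>0$ we have
\[
\inn{\eta,(s+S^*S)^{-1}\eta}=\sup_{\xi\in\dom S}\bigl(2\operatorname{Re}\inn{\eta,\xi}-s\|\xi\|^2-\|S\xi\|^2\bigr).
\]
By \eqref{eq:conv} this is at most $\liminf_k\inn{\eta,(s+S_k^*S_k)^{-1}\eta}$. The function $(1+h)^{-1}$ is a bounded Stieltjes function \cite[Chaps.~7 and 12]{SSV}. That is,
\[
(1+h(t))^{-1}=c+\int_{(0,\infty)}(s+t)^{-1}\,dm(s)
\]
with $c\geq0$ and a positive measure $m$. Fatou's Lemma therefore gives
\[
\inn{\eta,(1+SS^*)^{-1}\eta}\le\liminf_k\inn{\eta,(1+S_kS_k^*)^{-1}\eta}.
\]
Put $\zeta=(1-p)(0,\eta)$. Since $(1-p^{(k)})p\to0$ strongly, the last inequality says that $\|\zeta\|\le\liminf\|(1-p^{(k)})\zeta\|$. Hence $p^{(k)}\zeta\to0$. The vectors $\zeta$ are dense in $\ran(1-p)$ because $S$ is densely defined. So $p^{(k)}\to p$ strongly.

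Theorem \ref{i:main} now provides a projection $P\in\sL(E^2)$ whose localizations are the graph projections. By Theorem \ref{t:sep}, the range of $P$ is the graph of $T$, and $1-P_{22}$ has dense range. The vector $(1-P)(0,y)$ is orthogonal to the graph, so $(1-P_{22})y\in\dom T^*$. Thus $T^*$ is densely defined, and $T$ is regular by \cite[Prop.~9.5]{Lan}. Finally $1-P_{22}=\kappa(P_{11})$, as this holds in every localization.
\end{proof}

\subsection{Application: Spectral submodules}
In the next result the submodules are in general not complemented.

\begin{theorem}
Let $(U_i)$ be a countable base of a compact metrizable space $Y$, stable under finite unions. Let $L_i\subset E$ be closed submodules. Suppose that for each pure state $\omega$ there is a spectral measure $e_\omega$ on $Y$ in $E^\omega$ with $L_i^\omega=\ran e_\omega(U_i)$ for all $i$. Then there is a unital $*$--homomorphism $\Phi:C(Y)\to\sL(E)$ such that $L_i$ is the closed span of $\Phi(C_0(U_i))E$ for all $i$.
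\end{theorem}
\begin{proof}
Every open set is an increasing union of sets $U_i$, so the system $(\ran e(U_i))$ determines the spectral measure $e$. These systems form a local condition. It is stable under direct integrals by a monotone class argument. Convergence of such systems implies $\inn{\xi,e(U)\xi}\le\liminf\inn{\xi,e_k(U)\xi}$, first for $U=U_i$ and then for all open $U$. By the Portmanteau Theorem, $\int u\,de_k\to\int u\,de$ weakly for all $u\in C(Y)$. Applying this also to $|u|^2$ gives strong convergence. Now use Theorems \ref{i:main} and \ref{t:sep}.
\end{proof}

\section{Pure states and $C^*$--hulls}\label{s:hull}

We recall the setting of \cite{Mey}. A representation $\varrho$ of a unital $*$--algebra $R$ in $E$ is a unital action of $R$ by module maps on a dense submodule $\dom\varrho$, with $\inn{\varrho(a)x,y}=\inn{x,\varrho(a^*)y}$. We take all representations closed, which means that $\dom\varrho=\bigcap_a\dom\overline{\varrho(a)}$. Interior tensor products, and in particular the localizations $\varrho^\pi$, are defined by closing $\varrho\otimes1$.

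Suppose that certain representations in Hilbert modules have been declared \emph{integrable}. A $C^*$--algebra $\sB$ is a \emph{weak $C^*$--hull} if, for every $E$, the integrable representations in $E$ are in bijection with the nondegenerate $*$--homomorphisms $\sB\to\sL(E)$, compatibly with unitaries and interior tensor products. It is a \emph{$C^*$--hull} if the bijections also respect isometric intertwiners.

The \emph{Local--Global Principle} asserts that $\varrho$ is integrable whenever $\varrho^\omega$ is integrable for all states $\omega$. The \emph{Strong Local--Global Principle} asserts the same with pure states.

To $\varrho$ we attach the system $G(\varrho)$ formed by the closures of the submodules
\[
\{(\varrho(a_1)x,\dots,\varrho(a_n)x):x\in\dom\varrho\}.
\]
It is indexed by the finite tuples from a fixed spanning set of $R$ containing $1$. We choose this set countable if $R$ is countably generated. The system determines all $\overline{\varrho(a)}$ and hence $\varrho$, and $G(\varrho^\pi)=G(\varrho)^\pi$.

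Let $\Gamma$ be the system of the integrable representation in $\sB$ that belongs to the identity map. For a $*$--homomorphism $\Phi:\sB\to\sL(E)$ let $\Phi_*\Gamma_i$ be the closed span of the tuples $(\Phi(\gamma_j)x)_j$ with $\gamma\in\Gamma_i$ and $x\in E$. Compatibility with the isomorphism $\sB\otimes_\Phi E\cong E$ shows that \emph{$\varrho$ is integrable if and only if $G(\varrho)=\Phi_*\Gamma$ for a nondegenerate $\Phi$, which is then unique.}

\begin{dfn}
The hull has the \emph{Trotter--Kato property} if the following holds for every net of representations $\sigma_\lambda$ and every representation $\sigma$ of $\sB$ on a common Hilbert space: if $\sigma_{\lambda*}\Gamma\to\sigma_*\Gamma$, then $\sigma_\lambda(b)\to\sigma(b)$ strongly for all $b\in\sB$. The \emph{sequential} form requires this only for sequences and separable Hilbert spaces.
\end{dfn}

\begin{lemma}\label{l:hom}
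Let $G$ be a system in $E$ and let $\Phi:\sB\to\sL(E)$ be a $*$--homomorphism. Suppose that for every pure state $\omega$ the localization $\Phi^\omega$ is nondegenerate and $(\Phi^\omega)_*\Gamma=G^\omega$. Then $\Phi$ is nondegenerate and $\Phi_*\Gamma=G$.
\end{lemma}
\begin{proof}
Apply Theorem \ref{t:sep} to the closed span of $\Phi(\sB)E$ and to the $\Phi_*\Gamma_i$.
\end{proof}

\subsection{Countably generated algebras}

\begin{theorem}\label{t:count}
Let $R$ be countably generated, with weak $C^*$--hull $\sB$. The following are equivalent:
\begin{enumerate}
\item The sequential Trotter--Kato property holds.
\item The Strong Local--Global Principle holds.
\item The Local--Global Principle holds.
\item The Local--Global Principle holds for Hilbert modules over $C(\Nb)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The implications $(2)\Rightarrow(3)\Rightarrow(4)$ are trivial.

\subsubsection*{$(1)\Rightarrow(2)$}
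Let $\fC$ be the class of the systems $\sigma_*\Gamma$, where $\sigma$ is a Hilbert space representation of $\sB$. If the range of a projection $P$ reduces $\sigma_*\Gamma$, then the unitary $2P-1$ preserves this system. By uniqueness it commutes with $\sigma(\sB)$. Hence $\fC$ is a local condition. By (1), the functions $f_b(\sigma_*\Gamma)=\sigma(b)$, $b\in\sB$, are continuous.

Let $\sigma_{z*}\Gamma$, $z\in Z$, be a continuous family. By (1) the maps $z\mapsto\sigma_z(b)$ are strongly continuous, so they define a $*$--homomorphism $\Phi:\sB\to\sL(C(Z,H))$. By Lemma \ref{l:hom}, the system in $C(Z,H)$ attached to the family is $\Phi_*\Gamma$, and $\Phi$ is nondegenerate. Its localization at a measure $\mu$ is $(\Phi^\mu)_*\Gamma\in\fC$. So $\fC$ is stable under direct integrals, by Lemma \ref{l:lusin}.

Now let $\varrho^\omega$ be integrable for all pure states. Theorem \ref{i:main} yields operators $\Phi(b)\in\sL(E)$ with $\Phi(b)^\pi=f_b(G(\varrho)^\pi)$. The map $\Phi$ is a $*$--homomorphism because all its localizations are. By Lemma \ref{l:hom}, $\varrho$ is integrable.

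\subsubsection*{$(4)\Rightarrow(1)$}
Let $\sigma_{k*}\Gamma\to\sigma_{\infty*}\Gamma$ in $H$, and let $\varrho_k$, $k\in\Nb$, be the corresponding representations of $R$. Let $D\subset C(\Nb,H)$ consist of the sections $x$ with $x(k)\in\dom\varrho_k$ for all $k$, such that $k\mapsto\varrho_k(a)x(k)$ is continuous on $\Nb$ for every $a\in R$. This is a submodule on which $R$ acts.

Evaluation at a finite $k$ clearly maps $D$ onto $\dom\varrho_k$. The same is true for $k=\infty$. Indeed, enumerate the spanning set as $1=a_1,a_2,\dots$ and let $\xi\in\dom\varrho_\infty$. If $m(k)\to\infty$ slowly enough, then \eqref{eq:conv} provides $x(k)\in\dom\varrho_k$ with
\[
\max_{j\le m(k)}\|\varrho_k(a_j)x(k)-\varrho_\infty(a_j)\xi\|\longrightarrow 0 .
\]
Thus $D$ is dense, and the closure of the action on $D$ has localization $\varrho_k$ at $k$. All its localizations are direct sums of these, hence integrable. By (4) it comes from some $\Phi:\sB\to\sL(C(\Nb,H))$. By uniqueness, the localization of $\Phi$ at $k$ is $\sigma_k$. Applying $\Phi(b)$ to constant sections proves (1).
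\end{proof}

\subsection{Arbitrary algebras}

\begin{theorem}\label{t:arb}
For any $R$ with a weak $C^*$--hull $\sB$, the Trotter--Kato property implies the Strong Local--Global Principle.
\end{theorem}

Theorem \ref{t:dis} is not available here, and we work in biduals instead. Let $\sD=\sK(E)$. For a closed submodule $L\subset E^n$, the operators $x\inn{y,\cdot}$ with $x,y\in L$ generate a $C^*$--subalgebra of $M_n(\sD)$. The supremum in $M_n(\sD^{**})$ of an increasing approximate unit of this subalgebra is the \emph{open projection} of $L$. In each localization it acts as the projection onto $L^\pi$. We use three known facts.
\begin{enumerate}
\item[(i)] The irreducible representations of $\sD$ are, up to equivalence, those on the nonzero spaces $E^\pi$ with $\pi$ irreducible \cite[Sec.~3.3]{RW}.
\item[(ii)] The normal extension of their direct sum is faithful on the $C^*$--subalgebra of $\sD^{**}$ generated by $1$, $\sD$ and the entries of all open projections \cite[Prop.~3, Theorem 4 and Prop.~7]{Bro}.
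\item[(iii)] If an element of a $C^*$--algebra lies, in the universal representation, in the weak closure of a norm closed subspace, then it lies in that subspace. This is the Hahn--Banach Theorem.
\end{enumerate}

Let $p_i\in M_{n_i}(\sB^{**})$ be the open projection of $\Gamma_i$. Let $\sP\subset\sB^{**}$ be the unital $C^*$--algebra generated by the entries of the $p_i$, and let $\sW$ be generated by $\sP$ and $\sB$.

\begin{lemma}\label{l:mono}
Assume the Trotter--Kato property.

\textup{1.} Let $K$ be a Hilbert space, and let $\alpha,\beta:\sW\to\sL(K)$ be $*$--homomorphisms with $\beta$ unital and $\alpha(p_i)\le\beta(p_i)$ for all $i$. Let $P$ be the projection onto the closed span of $\alpha(\sB)K$. Then $\beta(b)P=\alpha(b)$ for $b\in\sB$. In particular $\alpha(b)\le\beta(b)$ for $b\in\sB_+$.

\textup{2.} $\sW=\sP$.
\end{lemma}
\begin{proof}
1. Assume $P\neq0$ and put $H=PK$. Let $\sB^{**}$ act on the space $H_u$ of the universal representation of $\sB$. After passing to large multiples of all representations, $H$ and $H_u$ have the same infinite dimension and the action on $H_u$ has infinite multiplicity.

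Let $\xi_1,\dots,\xi_n\in H$ be orthonormal. The positive functional $(w_{jk})\mapsto\sum\inn{\xi_j,\beta(w_{jk})\xi_k}$ on $M_n(\sW)$ is a weak$^*$ limit of vector functionals from $H_u^n$ \cite[3.4.1]{Dix}. So there are $\eta_j\in H_u$ for which $\inn{\eta_j,w\eta_k}$ is as close as we wish to $\inn{\xi_j,\beta(w)\xi_k}$, for finitely many given $w$. Including $w=1$, we may arrange that the $\eta_j$ are orthonormal. Extend $\xi_j\mapsto\eta_j$ to a unitary. In this way we obtain a net of unitaries $U_\lambda:H\to H_u$ with
\[
U_\lambda^*wU_\lambda\to P\beta(w)|_H\quad\text{weakly, for all }w\in\sW .
\]

Put $\sigma_\lambda(b)=U_\lambda^*bU_\lambda$ and $\sigma(b)=\alpha(b)|_H$. A vector $\xi\in\sigma_*\Gamma_i$ is fixed by $\alpha(p_i)$, because $p_i\gamma=\gamma$ for $\gamma\in\Gamma_i$. It is then fixed by $\beta(p_i)$ as well. Hence $\inn{\xi,U_\lambda^*p_iU_\lambda\xi}\to\|\xi\|^2$, which means that $\sigma_{\lambda*}\Gamma\to\sigma_*\Gamma$. The Trotter--Kato property gives $P\beta(b)P=\alpha(b)$. Applying this also to $b^*b$ shows that $(1-P)\beta(b)P=0$. So $P$ commutes with $\beta(\sB)$, and both assertions follow.

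2. Let $\tau$ be the universal representation of $\sW$ and let $u\in\tau(\sP)'$ be unitary. Apply part 1 to $\tau$ and $u\tau(\cdot)u^*$, in both orders. It follows that $u$ commutes with $\tau(\sB)$. Thus $\tau(\sB)\subset\tau(\sP)''$, and $\sB\subset\sP$ by (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:arb}]
Let $G=G(\varrho)$, and suppose $G^\pi=\sigma_{\pi*}\Gamma$ for every irreducible $\pi$. Let $q_i$ be the open projection of $G_i$. Let $\sV\subset\sD^{**}$ be the $C^*$--algebra generated by $1$, $\sD$ and the entries of the $q_i$. The normal extension of $\sigma_\pi$ sends $p_i$ to the projection onto $G_i^\pi$. By (i), (ii) and part 2 of Lemma \ref{l:mono}, there is a unital $*$--homomorphism
\[
\Phi:\sW\to\sV,\qquad\Phi(p_i)=q_i,
\]
such that $\Phi(b)$ acts on $E^\pi$ as $\sigma_\pi(b)$, for $b\in\sB$ and irreducible $\pi$. By Lemma \ref{l:hom} it remains to prove that $\Phi(\sB)$ lies in the multiplier algebra $\sL(E)$ of $\sD$.

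Let $\tau$ be the universal representation of $\sV$. Let $\tau_0$ be the normal extension to $\sD^{**}$ of the possibly degenerate restriction $\tau|_\sD$. Each $q_i$ is the supremum of an increasing net in $M_{n_i}(\sD)$, so $\tau_0(q_i)\le\tau(q_i)$. Hence Lemma \ref{l:mono} applies to $\alpha=\tau_0\Phi$ and $\beta=\tau\Phi$.

Extend the elements of $Q(\sD)$ normally to $\sD^{**}$, and consider the face
\[
Y=\{\chi\in Q(\sD):\chi(\Phi(b))=0\text{ for all }b\in\sB_+\}.
\]
It is closed. Indeed, let $\chi_\lambda\in Y$ converge to $\chi$. A subnet converges pointwise on $\sV$ to a functional $\inn{\eta,\tau(\cdot)\eta}$. The normal extension of $\chi$ is then $\inn{\eta,\tau_0(\cdot)\eta}$, and for $b\geq0$ we get
\[
0\le\chi(\Phi(b))=\inn{\eta,\alpha(b)\eta}\le\inn{\eta,\beta(b)\eta}=0 .
\]
Since the $\sigma_\pi$ are nondegenerate, $Y$ contains no pure state. By the Krein--Milman Theorem, $Y=\{0\}$.

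Consequently $\Phi$ maps an increasing approximate unit of $\sB$ to a net with supremum $1$ in $\sD^{**}$. The projection $P$ of Lemma \ref{l:mono} is therefore $\tau_0(1)$. For $b\in\sB$ and $d\in\sD$ we obtain
\[
\tau(\Phi(b)d)=\beta(b)P\tau(d)=\alpha(b)\tau_0(d)=\tau_0(\Phi(b)d).
\]
The right side lies in the weak closure of $\tau(\sD)$. By (iii), $\Phi(b)d\in\sD$. Taking adjoints shows that $\Phi(b)$ is a multiplier.
\end{proof}

\section{Examples separating the principles}\label{s:ex}

Let $R=\ell^\infty=C(\beta\N)$. Its closed representations are the unital $*$--homomorphisms $\varrho:R\to\sL(E)$ \cite[\S2]{Mey}. For an ultrafilter $u\in\beta\N$ put
\[
E_u=\{x\in E:\varrho(a)x=a(u)x\text{ for all }a\in R\}.
\]
These closed submodules are mutually orthogonal. Fix a nonempty subset $\Omega\subset\beta\N$, and call $\varrho$ integrable if $E=\bigoplus_{u\in\Omega}E_u$.

Orthogonal decompositions of $E$ indexed by $\Omega$ are the same as nondegenerate representations of $\sB=c_0(\Omega)$, where $\Omega$ is \emph{discrete}. This correspondence respects interior tensor products. An isometry intertwines the actions of $R$, or those of $\sB$, exactly when it respects the decompositions. So $\sB$ is a $C^*$--hull.

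\begin{theorem}\label{t:ex}
\textup{1.} The Local--Global Principle holds for every $\Omega$.

\textup{2.} For $\Omega=\beta\N$ the Strong Local--Global Principle fails.

\textup{3.} For $\Omega=\N\cup\{v\}$ with $v\notin\N$, the Strong Local--Global Principle holds and the Trotter--Kato property fails.
\end{theorem}
\begin{proof}
For $S\subset\N$ put $e(S)=\varrho(1_S)$. Consider the condition
\begin{equation}\label{eq:tame}
\|e(S_n)x\|\to0\quad\text{for all $x\in E$ and all pairwise disjoint }S_n\subset\N .
\end{equation}
Suppose it holds. Then for $u\in\beta\N$ the net $(e(S)x)_{S\in u}$ is Cauchy. Otherwise there would be a decreasing sequence in $u$ whose successive differences violate \eqref{eq:tame}. The limit lies in $E_u$. In a localization, the projections $e(S)^\pi$, $S\in u$, decrease to the projection onto the eigenspace $(E^\pi)_u$. Hence $(E_u)^\pi=(E^\pi)_u$. By Theorem \ref{t:sep}, \emph{a representation that satisfies \eqref{eq:tame} and is integrable at all pure states is integrable.}

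1. Let $\varrho$ be integrable at all states, and suppose \eqref{eq:tame} fails. Then there are $\varepsilon>0$, a unit vector $x$, disjoint sets $S_n$ and states $\omega_n$ with $\omega_n(\inn{x,e(S_n)x})\ge\varepsilon$. Take a Banach limit $\operatorname{Lim}$ and put $\omega=\operatorname{Lim}_n\omega_n\in Q(\sA)$. Define Radon measures on $\beta\N$ by
\[
m(a)=\operatorname{Lim}_n\omega_n(\inn{x,\varrho(a1_{S_n})x}),\qquad m'(a)=\omega(\inn{x,\varrho(a)x}).
\]
Then $0\le m\le m'$ and $m(1)\ge\varepsilon$. The measure $m'$ is purely atomic because $\varrho^\omega$ is integrable.

For $k\geq1$, partition $\N$ into the $k$ sets $\bigcup_{n\equiv j\bmod k}S_n$ and the complement of their union. This partitions $\beta\N$ into clopen sets, each of $m$--measure at most $1/k$. So $m$ has no atoms. As $0\ne m\le m'$, this is a contradiction.

2. Let $R$ act by multiplication on $E=\sA=\ell^\infty$. The localizations at pure states are characters, hence integrable. But $E_u=0$ for $u\notin\N$, since such a point is not isolated. So $\bigoplus E_u=c_0(\N)\neq E$.

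3. Let $\varrho$ be integrable at all pure states, and suppose $\|e(S_n)x\|\ge\varepsilon>0$ for disjoint sets $S_n$. After passing to the even or the odd indices, $S=\bigcup S_n$ does not belong to $v$. By Theorem \ref{t:sep}, $e(S)E$ is then the closed span of the $e(\{k\})E$ with $k\in S$. Hence $e(S_n)x=e(S_n)e(S)x\to0$, a contradiction. So \eqref{eq:tame} holds and $\varrho$ is integrable.

Finally, take a net in $\N$ converging to $v$ in $\beta\N$. The systems of the corresponding characters converge to the system of the character $v$. But $1_{\{v\}}\in\sB$ takes the value $0$ along the net and the value $1$ at $v$.
\end{proof}

Theorems \ref{t:count}, \ref{t:arb} and \ref{t:ex} together prove Theorem \ref{i:hull}.

\begin{remark}
The existence of a hull cannot be dropped from Theorem \ref{t:count} either. Call a representation of $\C[t]$ integrable if each of its Hilbert space localizations is a direct sum of characters. The Local--Global Principle then holds by definition, while the example of Section \ref{ss:pp} violates the strong form.

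For algebras that are not countably generated, Theorem \ref{t:arb} gives only a sufficient condition. We do not have a characterization of the strong principle in that generality.
\end{remark}

\section{Which representations have to be tested}\label{s:test}

We finally determine how far the set of representations in Pierrot's theorem can be reduced. Call an irreducible representation $\pi$ of $\sA$ \emph{critical} for $E$ if the image of $\sK(E)$ in $\sL(E^\pi)$ does not contain the identity.

\begin{theorem}\label{t:test}
Let $E$ be countably generated and let $\sF$ be a family of representations of $\sA$. The following are equivalent:
\begin{enumerate}
\item Every closed, densely defined symmetric operator $T$ in $E$ for which $T^\rho$ is selfadjoint for all $\rho\in\sF$ is selfadjoint and regular.
\item Every critical representation is equivalent to a subrepresentation of a member of $\sF$.
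\end{enumerate}
\end{theorem}

The implication $(2)\Rightarrow(1)$ extends the argument given in \cite[Sec.~5]{KL} for finitely generated modules over commutative algebras.

\begin{proof}
$(2)\Rightarrow(1)$. If $\pi$ is critical, then $T^\pi$ is a direct summand of a selfadjoint operator. Let $\pi$ be irreducible and not critical. The sums $\sum x_j\inn{y_j,\cdot}$ with $x_j\in\dom T$ are dense in $\sK(E)$, so one of them is invertible on $E^\pi$. Hence $T^\pi$ is everywhere defined. In both cases $T^\pi$ is selfadjoint, and Pierrot's theorem applies.

$(1)\Rightarrow(2)$. Let $\pi$ be critical. We construct $T$ such that $T^\pi$ is not selfadjoint, while $T^\rho$ is selfadjoint whenever $\rho$ does not contain $\pi$.

Choose a strictly positive $k_0\in\sK(E)$. Then $S=k_0^{-1}$ is selfadjoint and regular. Since $\pi$ is critical, $k_0^\pi$ is not invertible. So there is a unit vector $v\in E^\pi\setminus\dom S^\pi$. Put
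\[
L=\{x\in E:x\otimes\eta\perp v\text{ for all }\eta\in H_\pi\},
\]
and let $T$ be the restriction of $S$ to $(S+i)^{-1}L$. It is closed and symmetric.

The vector $v$ defines a pure state $\chi$ of $\sK(E)$ with left kernel $N=\{k:k^\pi v=0\}$. We have $N^*E\subset L$, and $\ker\chi=N+N^*$ by \cite[3.13.6]{Ped}. Let $w\in E^\rho$ be a unit vector orthogonal to $L^\rho$. Then $k^\rho w=0$ for $k\in N$, so $w$ induces the state $\chi$. By the Rieffel correspondence, $\rho$ contains $\pi$. If $\rho=\pi$, then $w\in\C v$ by irreducibility. Thus $L^\rho=E^\rho$ unless $\rho$ contains $\pi$, and $L^\pi=v^\perp$.

It follows that $(S^\rho+i)^{-1}L^\rho$ is dense in $E^\rho$ for every irreducible $\rho$. For $\rho=\pi$, note that a vector $w$ orthogonal to this space satisfies $(S^\pi-i)^{-1}w\in\C v\cap\dom S^\pi=\{0\}$. By Theorem \ref{t:sep}, $T$ is densely defined.

Finally, $T^\rho\subset S^\rho$ and $\ran(T^\rho+i)=L^\rho$. So $T^\rho$ is selfadjoint exactly when $L^\rho=E^\rho$, which proves the claim.
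\end{proof}

\end{document}
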